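\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{{\partial\mathbb{D}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Normal indices of Nikishin systems on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all multi-indices that are normal for every Nikishin system of $r$ measures on the unit circle. An index with positive components has this property if and only if the components have the same parity and $n_1\ge\dots\ge n_{r-2}\ge\max\{n_{r-1},n_r\}$. Zero components are covered as well, and the same indices are the ones at which the AT property always holds.

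This extends a theorem of Kozhan to its exact range and answers both of his open questions in the negative. In particular, unlike on the real line, Nikishin systems on the unit circle need not be perfect.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_1,\dots,\mu_r$ be measures on $\bbR$. The multiple orthogonal polynomial at $\bm n=(n_1,\dots,n_r)\in\bbN^r$ is a monic polynomial $P_{\bm n}$ of degree $n_1+\dots+n_r$ with
\[
\int P_{\bm n}(x)x^k\,d\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le r .
\]
The index $\bm n$ is called \emph{normal} if $P_{\bm n}$ exists and is unique. A system for which all indices are normal is called \emph{perfect}. Normality is automatic for one measure, but for several measures it has to be proved.

The systems built by Nikishin~\cite{Nik} from iterated Cauchy transforms are a central example. He treated the step-line indices, and Driver and Stahl~\cite{DS} treated all indices with $n_k\le n_j+1$ for $j<k$. After further partial results, Fidalgo and L\'opez~\cite{FL,FL2} proved that every Nikishin system on $\bbR$ is perfect.

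Multiple orthogonality on the unit circle $\bbT$ goes back to M\'inguez and Van Assche~\cite{MVA}. Kozhan and Vaktn\"as~\cite{KV} proposed a Laurent version, for which Angelesco and AT systems are perfect; see also~\cite{KV2,KV3}. Nikishin systems on $\bbT$ were defined by Kozhan~\cite{K}, with Carath\'eodory functions in the role of Cauchy transforms. He proved normality when the $n_j$ have the same parity and $n_1\ge\dots\ge n_r$. For $r=2$ he removed the ordering, provided that the Carath\'eodory function has no zero on the first arc. He asked whether the ordering can be removed for $r\ge3$, and whether indices of mixed parity are normal. We know of no later progress on either question.

In this paper we determine the exact range of normality. Let $\calG_r$ be the set of $\bm n\in\bbN^r$ whose nonzero components have the same parity and which satisfy
\begin{equation}\label{eq:G}
n_j\ge\max\{n_{j+1},\dots,n_r\}\quad\text{whenever two or more of $n_{j+1},\dots,n_r$ are nonzero.}
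\end{equation}
We prove that $\bm n$ is normal for every Nikishin system on $\bbT$ if and only if $\bm n\in\calG_r$ (Theorem~\ref{thm:main}). For example, $(3,1,3)$ and $(6,4,2,4)$ are always normal. Each of $(2,1)$, $(1,2)$, $(1,3,1)$, $(1,1,3)$, $(2,4,4)$ fails to be normal for some system. We also find the exact range when the measures are allowed to change sign (Theorem~\ref{thm:signed}), and we show that perfect systems are nevertheless generic (Proposition~\ref{prop:generic}).

Sufficiency is proved in Section~\ref{s:pos}. It combines the classical counting of zeros, as in~\cite{Nik,DS}, with the passage to the reciprocal Carath\'eodory function used in~\cite{K} for $r=2$. The main work is necessity. In Section~\ref{s:tools} we order the functions in the AT determinant so that a negative sign for any initial segment produces a counterexample for the whole index. In Section~\ref{s:neg} we use this to treat every index outside $\calG_r$.

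\section{Preliminaries}

\subsection{Notation}

We write $\bbN=\{0,1,\dots\}$, $D=d/dx$, and $\calP_m$ for the real polynomials of degree less than $m$. For $\bm n\in\bbN^r$ put
\[
N=n_1+\dots+n_r,\qquad n=\max_j n_j,\qquad d_j=n-n_j .
\]
The index $\bm 0$ is normal by convention, so we assume $N\ge1$. Let $a$ be the first position with $n_a=n$, and let $n^*=\max_{j\ne a}n_j$ be the second largest component.

For a closed arc $\Gamma$, let $\calM(\Gamma)$ consist of the finite measures of constant sign with infinite support in $\Gamma$. The interior of $\Gamma$ is $\mathring\Gamma$.

\subsection{Main definitions and results}

Put
\[
F_\sigma(z)=\int\frac{w+z}{w-z}\,d\sigma(w),\qquad d\la\sigma,\tau\ra=iF_\tau\,d\sigma,\qquad
\la\sigma_l,\dots,\sigma_j\ra=\la\sigma_l,\la\sigma_{l+1},\dots,\sigma_j\ra\ra .
\]

\begin{definition}[\cite{K}]
Let $\Gamma_1,\dots,\Gamma_r$ be closed arcs that do not cover $\bbT$, with $\mathring\Gamma_j\cap\mathring\Gamma_{j+1}=\varnothing$, and let $\sigma_j\in\calM(\Gamma_j)$. Suppose that $\la\sigma_l,\dots,\sigma_j\ra\in\calM(\Gamma_l)$ for all $l<j$. Then the measures $\mu_j=\la\sigma_1,\dots,\sigma_j\ra$, $1\le j\le r$, form the Nikishin system $\calN(\sigma_1,\dots,\sigma_r)$.
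\end{definition}

If the brackets are only required to be finite measures, we speak of a \emph{signed} Nikishin system. The proof for non-increasing indices in~\cite{K} covers these too. When arcs touch, all integrals are assumed to converge absolutely. We take $\Gamma_j$ to be the smallest subarc containing $\supp\sigma_j$. Changing the sign of a $\sigma_j$ does not affect normality, so we take $\sigma_j\ge0$.

Fix a branch of $z^{1/2}$ with cut at a point $e^{it_0}$ outside all the arcs. Following~\cite{KV}, $\bm n$ is \emph{$\phi$-normal} if there is a unique function $\phi=z^{N/2}+\kappa_1z^{N/2-1}+\dots+\kappa_Nz^{-N/2}$ with
\[
\int\phi(z)z^{-k}\,d\mu_j(z)=0,\qquad k=-\tfrac{n_j}2,\dots,\tfrac{n_j}2-1,\quad 1\le j\le r .
\]
Equivalently, the $N\times N$ matrix $\big(\int z^{k+l}d\mu_j\big)$ is invertible. Its rows are indexed by the pairs $(j,k)$ with $k=-\frac{n_j-1}2,\dots,\frac{n_j-1}2$, and its columns by $l=-\frac{N-1}2,\dots,\frac{N-1}2$. The system is \emph{AT at $\bm n$} if, for the same pairs $(j,k)$, the functions $z^k\,d\mu_j/d\sigma_1$ form a Chebyshev system on $\mathring\Gamma_1$. Neither property depends on the choice of $t_0$.

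\begin{theorem}\label{thm:main}
For $\bm n\in\bbN^r$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\bm n\in\calG_r$;
\item every Nikishin system of $r$ measures on $\bbT$ is AT at $\bm n$;
\item $\bm n$ is $\phi$-normal for every Nikishin system of $r$ measures on $\bbT$.
\end{enumerate}
If $\bm n\notin\calG_r$, the counterexample to (iii) can be chosen with absolutely continuous measures, with $\Gamma_l\cap\Gamma_{l+1}=\varnothing$, and with $F_{\la\sigma_{l+1},\dots,\sigma_j\ra}\ne0$ on $\Gamma_l$ for all $l<j$.
\end{theorem}

\subsection{A real variable}

Rotate so that $t_0=0$, and put $x=\cot(\theta/2)$ for $z=e^{i\theta}$. The arcs become compact intervals $\Delta_j\subset\bbR$, and the kernel $i\frac{w+z}{w-z}$ becomes
\[
K(x,t)=\frac{1+xt}{x-t}=t+\frac{1+t^2}{x-t}.
\]
For every $g\in\calP_m$, as functions of $x$,
\begin{equation}\label{eq:mod}
g(x)K(x,t)\equiv\frac{(1+t^2)g(t)}{x-t}\pmod{\calP_m}.
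\end{equation}
Define
\begin{equation}\label{eq:Y}
Y_{jj}=1,\qquad Y_{lj}(x)=\int K(x,t)Y_{l+1,j}(t)\,d\sigma_{l+1}(t)\quad(l<j).
\end{equation}
Write $w_j=Y_{1j}=d\mu_j/d\sigma_1$. Write also $v_j=Y_{2j}$ for $j\ge2$, and $v_1=0$.

Since $z^{1/2}=(x+i)/\sqrt{1+x^2}$, the powers $z^{-(m-1)/2},\dots,z^{(m-1)/2}$ span the complexification of $(1+x^2)^{-(m-1)/2}\calP_m$. We are thus led to the $N$ functions
\[
f_{h,j}(x)=x^{h-d_j}(1+x^2)^{d_j/2}w_j(x),\qquad d_j\le h\le n-1 .
\]
We call $h$ the \emph{height} and $j$ the \emph{column} of $f_{h,j}$. We list these functions as $f_1,\dots,f_N$ by increasing height, and within one height by increasing column. A function is \emph{major} if $d_j$ is even and \emph{minor} if $d_j$ is odd. Their real linear combinations are the \emph{forms}
\begin{equation}\label{eq:form}
A=\sum_{j}g_jw_j,\qquad g_j=(1+x^2)^{d_j/2}p_j,\quad p_j\in\calP_{n_j}.
\end{equation}
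A form is nontrivial if some $p_j\ne0$. The AT property says that every nontrivial form has fewer than $N$ zeros in $\mathring\Delta_1$. The index is $\phi$-normal if and only if
\begin{equation}\label{eq:H}
H_{\bm n}:=\det\Big(\int f_k(x)\,x^{l-1}(1+x^2)^{1-\frac{N+n}2}\,d\sigma_1(x)\Big)_{k,l=1}^N\ne0 .
\end{equation}

\begin{lemma}\label{lem:indep}
If consecutive intervals are disjoint and $\sigma_2,\dots,\sigma_r$ have infinite supports, then $w_1,\dots,w_r$ are linearly independent over the rational functions. The same holds for $v_2,\dots,v_r$.
\end{lemma}
\begin{proof}
Let $\sum g_jw_j=0$ with polynomial $g_j$, and put $B=\sum g_jv_j$. By~\eqref{eq:mod}, the Cauchy transform of $(1+t^2)B\,d\sigma_2$ is a polynomial, hence zero. So $B$ vanishes on $\supp\sigma_2$, and by analyticity $B\equiv0$. Now use induction on $r$.
\end{proof}

\subsection{Some determinants}

For nodes $x_1<\dots<x_L$ put $U_{\bm x}(u_1,\dots,u_L)=\det(u_k(x_l))$, and let $W(u_1,\dots,u_L)$ be the Wronskian. We use the following elementary facts.
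\begin{itemize}
\item If $W(x)\ne0$, then $U_{\bm x}$ has the sign of $W(x)$ for nodes close to $x$.
\item $W(gu_1,\dots,gu_L)=g^LW(u_1,\dots,u_L)$, and $W(1,\dots,x^{m-1},u_1,\dots,u_L)$ is a positive multiple of $W(D^mu_1,\dots,D^mu_L)$.
\item Suppose the $u_k$ have Laurent expansions at $0$ with distinct leading exponents. For small $x>0$, the sign of $W$ is the product of the signs of the leading coefficients and the sign of the permutation that sorts the exponents.
\item (\emph{Deletion.}) Suppose $u_k$ is positive and dominates all the other functions as $x\to+\infty$. For large $x_L$, the determinant has the sign of $(-1)^{L-k}$ times the determinant without $u_k$ and $x_L$, if the latter is nonzero.
\end{itemize}

Let $d$ be odd and $q=(1+x^2)^{d/2}$. Differentiating $(1+x^2)q'=dxq$ exactly $d+1$ times gives a first order equation for $D^{d+1}q$. Solving it, and applying the result also to $d+2$, we get
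\begin{equation}\label{eq:psi}
\psi:=D^{d+1}q=c\,(1+x^2)^{-\frac d2-1},\qquad
\chi:=D^{d+2}(xq)=c'(1+x^2)^{-\frac d2-2},
\end{equation}
with $c,c'>0$. By Rolle's theorem, $D^k\chi$ has exactly $k$ real zeros. They are simple and symmetric about $0$.

\section{Indices in $\calG_r$ are normal}\label{s:pos}

We use the following standard observation. Let $\sigma\ge0$ have infinite support in an interval $\Delta$, and let $A$ have fewer than $m$ zeros in $\mathring\Delta$. Assume that $A$ is integrable, and continuous in $\mathring\Delta$ and at any endpoint carrying mass. Then
\begin{equation}\label{eq:sign}
\int\pi A\,d\sigma\ne0\quad\text{for some }\pi\in\calP_m .
\end{equation}
Indeed, take $\pi$ with the same sign changes as $A$. Together with~\eqref{eq:H}, this proves (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:main}.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Choose $t_0$ so that none of the finitely many Carath\'eodory functions involved vanishes at $e^{it_0}$. We use induction on $r$, the case $r=1$ being clear. Suppose that a form~\eqref{eq:form} vanishes at $N$ points $x_1,\dots,x_N\in\mathring\Delta_1$, and put $\omega(t)=\prod(t-x_l)$. By the parity assumption all $g_j$ lie in $\calP_n$.

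First let $n_1=n$, and put $B=\sum g_jv_j$. By~\eqref{eq:mod},
\[
A(x)\equiv\int\frac{(1+t^2)B(t)}{x-t}\,d\sigma_2(t)\pmod{\calP_n}.
\]
For $\pi\in\calP_{N-n}$, take the divided difference of $\pi A$ at $x_1,\dots,x_N$. The polynomial part has degree at most $N-2$ and drops out. We get
\begin{equation}\label{eq:orth}
\int\pi(t)B(t)\,\frac{1+t^2}{\omega(t)}\,d\sigma_2(t)=0,\qquad\pi\in\calP_{N-n}.
\end{equation}
Up to a power of $1+t^2$, the function $B$ is a form for $\calN(\sigma_2,\dots,\sigma_r)$ at $(n_2,\dots,n_r)\in\calG_{r-1}$. If it were nontrivial, it would have fewer than $N-n$ zeros in $\mathring\Delta_2$. Since $\omega$ has constant sign on $\Delta_2$, this contradicts~\eqref{eq:sign}. So $A=p_1$, and then $p_1=0$.

Now let $n_1<n$. By~\eqref{eq:G}, only the columns $1$ and $a$ can be present. Since $v_a\,d\sigma_2$ has constant sign, $w_a$ is strictly monotone on $\mathring\Delta_1$. Since $\mu_a$ has constant sign and $\Delta_1$ is the convex hull of $\supp\sigma_1$, the function $w_a$ has no zero in $\mathring\Delta_1$. This settles the case $n_1=0$.

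Let $n_1>0$. The reciprocal of the Carath\'eodory function of a positive measure is again such a function (see~\cite{Simon}). Hence $1/w_a=\int K(\cdot,t)\,d\tau(t)$ with $\tau$ of constant sign. The support of $\tau$ is infinite, bounded by the choice of $t_0$, and disjoint from $\mathring\Delta_1$. The argument leading to~\eqref{eq:orth}, applied to $A/w_a=p_a+g_1/w_a$ with $\pi=p_1$, gives
\[
\int p_1(t)^2\,\frac{(1+t^2)^{1+d_1/2}}{\omega(t)}\,d\tau(t)=0 .
\]
As $N=n_1+n_a$ is even, $\omega>0$ on $\supp\tau$. So $p_1=0$, and then $p_a=0$.
\end{proof}

\section{Constructing non-normal systems}\label{s:tools}

\subsection{Configurations}

A \emph{configuration} consists of:
\begin{itemize}
\item compact, possibly degenerate, intervals $\Delta_1,\dots,\Delta_r$ with $\Delta_l\cap\Delta_{l+1}=\varnothing$;
\item nodes $x_1<\dots<x_N$ in $\Delta_1$;
\item nonzero positive measures $\sigma_l$ on $\Delta_l$ for $l\ge2$, possibly of finite support,
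\end{itemize}
such that $Y_{lj}\ne0$ on $\Delta_l$ for all $l<j$. Along a path of configurations, the nodes and intervals vary continuously and the measures vary weakly continuously. We call $\bm n$ \emph{unstable} if $U_{\bm x}(f_1,\dots,f_N)$ takes both signs along some path.

\begin{lemma}\label{lem:unstable}
An unstable index fails to be $\phi$-normal for some Nikishin system with the properties listed at the end of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
For $\sigma_1=\sum\delta_{x_l}$, the determinant $H_{\bm n}$ is a positive multiple of $U_{\bm x}(f_1,\dots,f_N)$. Convolve $\sigma_1,\dots,\sigma_r$ with the uniform distribution on $[-\delta,\delta]$, and enlarge the intervals accordingly. For small $\delta$, compactness of the path shows that consecutive intervals stay disjoint, the $Y_{lj}$ stay nonzero, and $H_{\bm n}$ still takes both signs. So $H_{\bm n}$ vanishes at some point of the path.
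\end{proof}

Most of our configurations have $\Delta_l\subset(0,\infty)$ for odd $l$ and $\Delta_l\subset(-\infty,0)$ for even $l$. In the \emph{alternating convention} we reflect the even levels to $(0,\infty)$. Up to constant signs, which we drop, the $Y_{lj}$ are then given by~\eqref{eq:Y} with $K$ replaced by
\[
G(x,t)=\frac{xt-1}{x+t}=t-\frac{1+t^2}{x+t}.
\]
We call the data \emph{standard} if all levels lie in $(0,\infty)$ and $xt>1$ whenever $x$ and $t$ belong to consecutive levels. Then $Y_{lj}>0$ on $\Delta_l$, so standard data form a configuration. Any two standard configurations are joined by a path: dilate both into $(1,\infty)$ and interpolate linearly. The alternating convention is in force in Sections~\ref{ss:add}, \ref{ss:coll}, \ref{ss:one}, \ref{ss:small} and~\ref{ss:mixed}.

\subsection{Adding a node}\label{ss:add}

\begin{lemma}\label{lem:add}
Let $\sigma_2,\dots,\sigma_r$ be standard and $0\le L<N$. Let $x_1<\dots<x_L$ be nodes greater than $-\min\supp\sigma_2$ with $U_{\bm x}(f_1,\dots,f_L)\ne0$. Add the atom $R^{1/r-1}\delta_R$ to each of $\sigma_2,\dots,\sigma_r$, and add the node $x_{L+1}=R$. For all large $R$, the new determinant of $f_1,\dots,f_{L+1}$ has the sign of the old determinant of $f_1,\dots,f_L$. (The empty determinant is $1$.)
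\end{lemma}
\begin{proof}
As $R\to\infty$, we have $G(R,R)\sim R/2$, while $G(x,R)=G(R,x)$ stays bounded for fixed $x$. Downward induction on $l$ in~\eqref{eq:Y} shows that the new functions $Y_{lj}$ converge locally uniformly to the old ones, and that
\[
Y_{lj}(R)\sim\big(R^{1/r}/2\big)^{j-l}.
\]
Hence $f_{h,j}(R)\sim2^{1-j}R^{h+(j-1)/r}$. These exponents increase strictly along our list. Expanding at the last node, we find that the new determinant is $f_{L+1}(R)\big(U_{\bm x}(f_1,\dots,f_L)+o(1)\big)$.
\end{proof}

Call an initial segment $f_1,\dots,f_L$ \emph{negative} if its determinant is negative for some standard data with $L$ nodes.

\begin{corollary}\label{cor:seg}
\begin{enumerate}[(i)]
\item There are standard configurations, with all nodes and supports beyond any given bound, for which $U_{\bm x}(f_1,\dots,f_N)>0$.
\item If $\bm n$ has a negative initial segment, then $\bm n$ is unstable.
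\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Lemma~\ref{lem:add} repeatedly, starting from $L=0$. For (ii), start from the negative segment, and join the resulting configuration to one from (i).
\end{proof}

\subsection{Measures with few atoms}

Suppose that $n_1\ge n^*$ and that $d_1$ is even. Let $\calF$ be an initial part of the list of major functions that contains a function from column $1$. Let $m$ be its length and $h$ its greatest height, and put $M=m-h-1$.

The functions of height less than $d_1$ are $x^sw_a$, $s<d_1$. Column $1$ contributes one function at each height from $d_1$ to $h$. There remain $M$ functions. After a unitriangular change within column $a$, they take the form
\[
(1+x^2)^{d_1/2}\pi_kw_{j_k},\qquad j_k\ge2,\quad \pi_k\in\calP_{h-d_1+1},\quad 1\le k\le M .
\]
The polynomials $\pi_k$ belonging to one column have distinct degrees.

\begin{lemma}\label{lem:atoms}
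Let $M\ge1$, let $\sigma_2$ have exactly $M$ atoms $t_1<\dots<t_M$, and put $P(x)=\prod(x-t_l)$. If $d_1>0$, assume that $v_a$ has a constant nonzero sign at the atoms. Then $\calF\subset\calP_m/P$ and
\[
U_{\bm x}(\calF)=c\,\det\big(\pi_k(t_l)v_{j_k}(t_l)\big)\,\frac{\prod_{k<l}(x_l-x_k)}{\prod_lP(x_l)} ,
\]
where $c\ne0$ is independent of the nodes and continuous in the other data.
\end{lemma}
\begin{proof}
Put $e=(1+x^2)^{d_1/2}$. The $m$ functions
\[
x^sw_a\ \ (s<d_1),\qquad e\,x^s\ \ (s\le h-d_1),\qquad \frac{e}{x-t_l}\ \ (l\le M)
\]
lie in $\calP_m/P$. The last two groups are linearly independent and vanish to order $d_1/2$ at $\pm i$. If $d_1>0$, then $w_a(\pm i)=\mp i\int v_a\,d\sigma_2\ne0$. So the $m$ functions form a basis of $\calP_m/P$. By~\eqref{eq:mod},
\[
\pi_kw_{j_k}\equiv\sum_l\sigma_2(\{t_l\})\,\frac{(1+t_l^2)\pi_k(t_l)v_{j_k}(t_l)}{x-t_l}\pmod{\calP_{h-d_1+1}} .
\]
Expressing $\calF$ in this basis gives the formula.
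\end{proof}

\subsection{Collapsing the second arc}\label{ss:coll}

Put $\gamma_1=x$ and $\gamma_l=x^{l-2}(1+x^2)$ for $l\ge2$. We say that a list of functions \emph{tends to} another list if it converges to it locally uniformly in $\bbC$ after linear changes with positive determinant. We add ``up to sign'' if the determinants are only required to be nonzero.

\begin{lemma}\label{lem:coll}
Let $2\le j_1<\dots<j_k\le r$.
\begin{enumerate}[(i)]
\item There is a sequence of standard measures with $\supp\sigma_2\to\infty$ along which each $w_j$, $j\ge2$, tends to $x$, and $(w_{j_1},\dots,w_{j_k})$ tends to $(\gamma_1,\dots,\gamma_k)$.
\item Let $\calF$ be as above, with $M\ge1$ or $d_1=0$, and let $\sigma_3,\dots,\sigma_r$ be Lebesgue measure on $[2,3]$. There is a sequence with $\supp\sigma_2\to\infty$ along which (i) holds up to sign and $\calF$ tends to $(1,\dots,x^{m-1})$ up to sign.
\end{enumerate}
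\end{lemma}
\begin{proof}
With $u=-1/t$ we have $G(x,t)=\sum_{l\ge1}u^{l-1}\gamma_l(x)$. Each $w_j$ is a positive mixture of the functions $G(\cdot,t)$, so it tends to $x$. Divided differences in $u$ show that $(G(\cdot,t_1),\dots,G(\cdot,t_k))$ tends to $(\gamma_1,\dots,\gamma_k)$ as $t_1<\dots<t_k$ go to $\infty$.

(i) Apply Corollary~\ref{cor:seg}(i) to the levels $2,\dots,r$ and the index with ones at $j_1,\dots,j_k$ and zeros elsewhere. It gives arbitrarily large $t_l$ with $\det(v_{j_s}(t_l))>0$. Take $\sigma_2=\sum\delta_{t_l}$.

(ii) Take $\max\{k,M\}$ large points $t_l$. By Lemma~\ref{lem:indep}, for a generic choice both $\det(v_{j_s}(t_l))_{s,l\le k}$ and the determinant in Lemma~\ref{lem:atoms} are nonzero. Give the first $\min\{k,M\}$ points mass $1$ and the others mass $\eta$. As $\eta\to0$, the span of $\calF$ equals or converges to $\calP_m/\prod_{l\le M}(1+x/t_l)$. Likewise, the span of the $w_{j_s}$ equals or converges to that of $G(\cdot,t_1),\dots,G(\cdot,t_k)$. Now let the points go to $\infty$.
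\end{proof}

Fixed positive nodes are eventually standard along these sequences. Thus an initial segment is negative if the limiting list in (i) has a negative determinant at some positive nodes. It is also negative if the determinant of the limiting list in (ii) takes both signs at positive nodes.

\subsection{A single minor function}\label{ss:one}

The Wronskian may change sign only near $x=0$, where the $w_j$ have their zeros. The next lemma separates the sign change from these zeros.

Call the measures \emph{flexible} if $\sigma_3,\dots,\sigma_r$ are Lebesgue measure on $[2,3]$, $\supp\sigma_2\subset(2,\infty)$, and $\sigma_2$ dominates a positive multiple of Lebesgue measure on some interval. In this case each $w_j$, $j\ge2$, has positive derivative on $(-2,\infty)$. Moreover, for $x_0\in(-1,1)$, the numbers
\begin{equation}\label{eq:jets}
D^lw_j(x_0),\qquad 2\le j\le r,\quad 0\le l<N,
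\end{equation}
can be varied independently by small perturbations of $\sigma_2$ that keep it flexible. Indeed, $\partial_x^lG(x_0,t)$ has a pole of order exactly $l+1$ at $t=-x_0$. So the functions $v_j(t)\,\partial_x^lG(x_0,t)$ are linearly independent by Lemma~\ref{lem:indep}.

\begin{lemma}\label{lem:one}
Suppose there is exactly one minor function, and that it lies in a column $b\ge2$. Suppose that, for some flexible measures, $W=W(f_1,\dots,f_N)$ changes sign at a point $x_0\in(-1,1)$ at which the Wronskian of the major functions is nonzero. Then $\bm n$ is unstable.
\end{lemma}
\begin{proof}
Choose a small $\varepsilon>0$ such that $W(x_0\pm\varepsilon)$ have opposite signs and no $w_j$ vanishes on $I=[x_0-\varepsilon,x_0+\varepsilon]$, except possibly at $x_0$. Perturb $\sigma_2$ slightly so that, among the numbers~\eqref{eq:jets}, only $D^{N-1}w_b(x_0)$ changes. Both properties persist. The cofactor of this entry in $W(x_0)$ is nonzero, so now $W(x_0)\ne0$.

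Hence $W$ changes sign at another point of $I$, where no $w_j$ vanishes. Moving a tight cluster of nodes across that point gives the required path.
\end{proof}

\section{Indices outside $\calG_r$ are not always normal}\label{s:neg}

We prove by induction on $r$ that every $\bm n\notin\calG_r$ is unstable. By Lemma~\ref{lem:unstable}, this completes the proof of Theorem~\ref{thm:main}. Such an index has at least two nonzero components, so $n^*>0$. Whenever a number $d$ has been fixed, we write
\[
q=(1+x^2)^{d/2},\qquad\tilde q=(1+x^2)^{(d+1)/2}.
\]

\subsection{The case $n_1<n^*$}\label{ss:small}

Put $d=n-n^*$, $J=\{j\ne a:n_j=n^*\}$ and $b=\min J$. Neither $a$ nor any element of $J$ equals $1$. The list begins with $w_a,\dots,x^{d-1}w_a$. The functions of height $d$ are $x^dw_a$ and $qw_j$, $j\in J$. All limits below are those of Lemma~\ref{lem:coll}(i).

\emph{Let $d$ be even.} End the segment at the second function of height $d$. We may replace $x^dw_a$ by $qw_a$, so the segment tends to $(x,\dots,x^d,q\gamma_1,q\gamma_2)$. After division by $x$, we see that its Wronskian has the sign of
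\[
D^{d+1}(q\gamma_2/x)=(d+1)!\,(1-x^{-d-2}).
\]
This is negative for $0<x<1$, so the segment is negative.

\emph{Let $d$ be odd.} If $f$ is analytic at $0$ and $f(0)>0$, then
\begin{equation}\label{eq:basic}
W(x,\dots,x^{d+1},xq,f)<0\quad\text{for small }x>0 .
\end{equation}
Indeed, the sign is that of $W(\psi,D^{d+1}(f/x))$, and $D^{d+1}(f/x)\sim(d+1)!\,f(0)x^{-d-2}$. There are five cases.

\smallskip
(a) $b<a$. Let $k$ be the number of $j\in J$ with $j<a$. The segment ending at $x^dw_a$ tends to
\[
(x,\dots,x^d,q\gamma_1,\dots,q\gamma_k,x^{d+1}).
\]
If $k\ge3$, deleting $q\gamma_k$ and then $q\gamma_{k-1}$ preserves the sign. So we may assume $k\le2$. For $k=1$ the Wronskian has the sign of $-\psi$. For $k=2$ it is negative near $0$ by~\eqref{eq:basic}.

\smallskip
(b) $a<b$ and $|J|\ge2$. The segment ending at the second minor function tends to $(x,\dots,x^{d+1},xq,q\gamma_2)$, and~\eqref{eq:basic} applies.

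\smallskip
(c) $a<b$, $J=\{b\}$ and $n_1=n_b-1>0$. The segment ending at $f_{d+1,1}=\tilde q$ tends to $(x,\dots,x^{d+1},xq,\tilde q)$, and~\eqref{eq:basic} applies.

\smallskip
(d) $a<b$, $J=\{b\}$ and $n_1<n_b-1$. Let $k$ be the number of $j<b$ with $n_j=n_b-1$. End the segment at $xqw_b$, and replace $x^{d+1}w_a$ by $\tilde qw_a$. The limit is
\[
(x,\dots,x^{d+1},xq,\tilde q\gamma_1,\dots,\tilde q\gamma_{k+1},x^2q).
\]
Deleting pairs as in (a), we may assume $k\le1$. Divide by $x$ and apply $D^{d+1}$. The remaining functions are $\psi$, a positive constant, $D^{d+1}(\tilde q\gamma_2/x)$ if $k=1$, and $D^{d+1}(xq)$. Subtract $\psi(0)$ from the first one. Up to positive factors, the leading terms at $0$ are then
\[
(-x^2,\,1,\,x)\qquad\text{or}\qquad(-x^2,\,1,\,x^{-d-2},\,x).
\]
Both permutations are even, so the Wronskian is negative near $0$.

\smallskip
(e) $a<b$, $J=\{b\}$ and $n_b=1$. Only the columns $a$ and $b$ are present, and the full Wronskian is a nonzero constant times $w_a^{d+2}D^{d+1}(qw_b/w_a)$. Take flexible measures with $\supp\sigma_2$ far out. Then $w_a$ has a simple zero $\zeta\in(-1,1)$, and $D^{d+1}(qw_b/w_a)>0$ at $\pm1$ by~\eqref{eq:psi}. Using~\eqref{eq:jets}, we may assume $w_b(\zeta)\ne0$.

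The derivative now has a pole of odd order $d+2$ at $\zeta$, so it is negative on one side of $\zeta$. It therefore changes sign at some $x_0\in(-1,1)$ with $x_0\ne\zeta$. The Wronskian of the major functions is a nonzero multiple of $w_a^{d+1}$, so Lemma~\ref{lem:one} applies.

\subsection{The case $n_1\ge n^*$: mixed parity}\label{ss:mixed}

Let $qw_b$ be the first minor function, and let $d=d_b$ be its height, which is odd.

If $b=1$, the list begins with $w_a,\dots,x^{d-1}w_a,q$. Take $\sigma_2=\delta_1$, so that $w_a$ is a positive multiple of $(x-1)/(x+1)$. For $x>1$, the Wronskian of this segment has the sign of $D^d\big(q\,\frac{x+1}{x-1}\big)$, which tends to $-\infty$ as $x\downarrow1$. So the segment is negative.

Now let $b\ge2$. Since $n_1\ge n^*$, column $1$ is major and $d_1<d$. Hence Lemma~\ref{lem:coll}(ii) applies to the major part of any initial segment containing $qw_b$. Let $m$ be the number of major functions that precede the second minor function, or the number of all major functions if there is no second one. There is a major function at each height $0,\dots,d$ before $qw_b$, so $m\ge d+1$. Also, since $d$ is odd,
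\begin{equation}\label{eq:even}
\text{the number of major functions of height at most $d$ is even.}
\end{equation}

\smallskip
(a) \emph{There is no second minor function.} Then $n_b=1$, $d=n-1$, and $m$ is even. The limiting Wronskian is a nonzero multiple of $D^m(xq)$, which has a simple zero at $0$ by~\eqref{eq:psi}. The limiting Wronskian of the major functions is a nonzero constant. Take measures close to the limit, add a small multiple of Lebesgue measure on an interval to $\sigma_2$, and apply Lemma~\ref{lem:one}.

\smallskip
From now on there is a second minor function. It is either $qw_{b'}$ with $b'>b$, or $xqw_b$.

\smallskip
(b) $m\ge d+4$. End the segment just before the second minor function. The limiting Wronskian is a nonzero multiple of $D^m(xq)=D^{m-d-2}\chi$. This function changes sign on $(0,\infty)$.

\smallskip
(c) \emph{$m\le d+3$, and the second minor function is $qw_{b'}$.} End the segment there. Up to sign it tends to $(1,\dots,x^{m-1},q\gamma_1,q\gamma_2)$. Put $g=D^m(q\gamma_2)$. Since $D(q\gamma_2)=(d+2)q\gamma_1$, the limiting Wronskian is a nonzero multiple of $g'^2-gg''$.

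If $m=d+3$, then $g$ is a multiple of $\chi$, and $g'^2-gg''$ changes sign at $x=1$.

If $m=d+1$, then $g$ is even, $g(0)>0$, and $g''=(d+2)\chi$. So $g'^2-gg''$ is negative at $0$ and has a positive limit at $+\infty$.

If $m=d+2$, then by~\eqref{eq:even} there is a further major function of height $d$. Extend the segment to the first such function. Up to sign it tends to $(1,\dots,x^{d+2},q\gamma_1,\dots,q\gamma_k)$ for some $k\ge2$. Deleting $q\gamma_k,\dots,q\gamma_3$ brings us back to the list for $m=d+3$.

In each case the determinant takes both signs, so the segment is negative.

\smallskip
(d) \emph{$m\le d+3$, and the second minor function is $xqw_b$.} It is preceded by $f_{d+1,1}$. By~\eqref{eq:even}, there are exactly $d+1$ major functions of height at most $d$. This forces $d_1=0$, and these functions are $1,\dots,x^d$.

If $m=d+2$, the segment ending at $xqw_b$ tends to $(1,\dots,x^d,xq,x^{d+1},x^2q)$. Its Wronskian has the sign of
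\[
-W\big(\chi,\;x\chi+(d+2)D^{d+1}(xq)\big),
\]
which equals $-(d+3)\chi(0)^2<0$ at $0$. So the segment is negative.

If $m=d+3$, the segment is
\begin{equation}\label{eq:last}
(1,\dots,x^d,\;qw_b,\;x^{d+1},\;\tilde qw_c,\;xqw_b),\qquad 1<c<b .
\end{equation}
Take $\sigma_3=\delta_s$ and let $s\to\infty$. Up to positive factors, $v_j(t)\to t$ for all $j\ge3$. So it suffices to find a negative determinant when $v_b(t)=t$ and $v_c(t)$ is $1$ or $t$. Take $\sigma_2=\delta_{t_1}+\delta_{t_2}+\delta_{t_3}$ with $t_l=lR$, and take the nodes $R,2R,3R,\dots$, where $R$ is large.

We have $q=\hat q+O(x^{-3})$, where $\hat q$ is an odd polynomial plus a multiple of $1/x$. Expand $\hat q\,G$, $\tilde q\,G$ and $x\hat q\,G$ in partial fractions in $x$. Put
\[
\lambda_l=(1+t_l^2)\,t_l\,q(t_l)\asymp R^{d+3},\qquad\varphi(t)=\sqrt{1+t^2}\;v_c(t)/t .
\]
At the nodes, and modulo $\calP_{d+2}$, we obtain
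\begin{gather*}
qw_b\equiv\sum_l\frac{\lambda_l}{x+t_l}+O(R^{-1}),\qquad
\tilde qw_c\equiv-\sum_l\frac{\lambda_l\varphi(t_l)}{x+t_l},\\
xqw_b\equiv-\sum_l\frac{\lambda_lt_l}{x+t_l}+O(1).
\end{gather*}
The errors are $O(R^{-4})$ relative to the main terms. The main terms contribute to the determinant of~\eqref{eq:last} the amount
\[
-\lambda_1\lambda_2\lambda_3\;U_{\bm t}(1,\varphi,t)\;
U_{\bm x}\Big(1,\dots,x^{d+1},\frac1{x+t_1},\frac1{x+t_2},\frac1{x+t_3}\Big).
\]
The last factor is a Cauchy--Vandermonde determinant, of sign $(-1)^{3(d+2)}=-1$. Next, $\varphi$ is either $1+\frac12t^{-2}+O(t^{-4})$ or $t+\frac12t^{-1}+O(t^{-3})$. In both cases $U_{\bm t}(1,\varphi,t)$ is negative, and it has exact order $R^{-2}$ once its rows are scaled to size one. So the main term dominates the errors, and~\eqref{eq:last} is negative.

\subsection{The case $n_1\ge n^*$: same parity}\label{ss:same}

We return to the kernel $K$. Put $\bm n'=(\min\{n_j,n_1\})_{j=2}^r$.

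\emph{Suppose that $\bm n'\notin\calG_{r-1}$.} By induction, there is a path of configurations on the levels $2,\dots,r$, with nodes $t_1<\dots<t_M$, along which the determinant for $\bm n'$ takes both signs. Put
\[
\sigma_2=\sum\delta_{t_l},\qquad\Delta_2=[t_1,t_M],\qquad x_l=t_M+l\delta .
\]
Each $w_j$, $j\ge2$, has a pole at $t_M$. So for small $\delta>0$ this is a path of configurations on all $r$ levels. Apply Lemma~\ref{lem:atoms} to the full list. The functions $\pi_kv_{j_k}$ are those of the index $\bm n'$, up to their order and a common power of $1+x^2$. Hence $\bm n$ is unstable.

\emph{Suppose that $\bm n'\in\calG_{r-1}$.} Since $\bm n\notin\calG_r$, we have $n_1<n$, and at least two of $n_2,\dots,n_r$ are nonzero. It is enough to treat two situations:
\begin{enumerate}[(A)]
\item $a=2$, and $(n_3,\dots,n_r)$ is a nonzero element of $\calG_{r-2}$;
\item $r=a=3$ and $n_2=1$. Here we will find a path consisting of standard configurations.
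\end{enumerate}
Indeed, if $a=2$ we are in (A). If $a>2$, condition~\eqref{eq:G} for $\bm n'$ gives $n_2=\max_{j\ne1,a}n_j>0$. Put $d=d_2$, and end the segment at the function that follows $f_{d,2}$. That function has height $d$ and lies in a column $\ge3$. If $\sigma_3$ is a single atom, all $w_j$ with $j\ge3$ are proportional. The determinant of the segment is then a nonzero constant times the full determinant of the index $(d+1-d_1,1,d+1)$, which is of type (B). The path for (B) will have $\sigma_3=\delta_2$, so it shows that the segment is negative.

In both situations put $k=N-n_1-n$. Let $\xi=\frac12$ if $k\ge2$, and $\xi=-\frac12$ if $k=1$. We will identify our determinant with a two-measure determinant that has one node on the wrong side of the zero of $w_a$.

\smallskip
\emph{Step 1: two measures.} Consider the index $\bm m=(n_1+k,n+k)\in\calG_2$. Let $\widetilde U(\rho;\bm y)$ be its determinant for the second measure $\rho$ and nodes $y_1<\dots<y_{N+k}$. Its first function is $\int K(x,t)\,d\rho(t)$. For $\rho=\delta_{-1}$, this function has opposite signs at $\xi$ and at $2$.

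Repeated use of Lemma~\ref{lem:add} gives a measure $\rho_1$ on an interval $[-R,-1]$ and nodes $2<y_2<\dots<y_{N+k}$ such that $\widetilde U(\rho_1;\bm y)$ has opposite signs for $y_1=\xi$ and for $y_1=2$. Let $\rho_0$ have exactly $n_1+k$ atoms, all in $[-R,-1]$. By Lemma~\ref{lem:atoms}, $\widetilde U(\rho_0;\bm y)$ has the same nonzero sign for these two values of $y_1$.

Put $\rho_s=(1-s)\rho_0+s\rho_1$, $0\le s\le1$. For $y_1=2$ this is a path of configurations. By Section~\ref{s:pos} and Lemma~\ref{lem:unstable}, $\bm m$ is not unstable, so the signs at $s=0$ and $s=1$ agree. Therefore they are opposite for $y_1=\xi$. From now on $y_1=\xi$.

\smallskip
\emph{Step 2: a path for $\bm n$.} Take $y_{k+1},\dots,y_{N+k}$ as nodes.

In (A), let $\sigma_2=\rho_s$, let $\sigma_3$ have atoms at $y_1,\dots,y_k$, and let $\sigma_l$ be Lebesgue measure on $(-1)^{l-1}[3,4]$ for $l\ge4$. The functions $Y_{lj}$ with $l\ge3$ do not vanish on $\Delta_l$. The $v_j$ do not vanish on $[-R,-1]$ either. For $k=1$ this is because $K(x,-\frac12)<0$ there. For $k\ge2$ it holds once the mass at $y_1$ is small enough. It follows that the $w_j$ do not vanish on $[2,\infty)$.

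In (B), let $\sigma_3=\delta_2$ and $d\sigma_2=d\rho_s/v_3$, where $v_3=(1+2x)/(x-2)$ is positive on $[-R,-1]$. These configurations are standard.

Let $P$ be the monic polynomial whose zeros are the atoms of $\sigma_3$. In both situations $w_a=\int K(\cdot,t)\,d\rho_s(t)$, and $Q=Pv_a$ is a polynomial of degree $k$ with zeros $y_1,\dots,y_k$.

\smallskip
\emph{Step 3: comparison.} For a form $A=\sum g_jw_j$, put $B=\sum g_jv_j$. Then
\[
QA=PB\,w_a+\sum_{j\ne a}g_j\,P\,(w_jv_a-w_av_j).
\]
Each $P(w_jv_a-w_av_j)$ is a polynomial of degree at most $k$. For $j=1$ it equals $Q$. For $j\ge2$ it equals
\[
\int K(x,t)\,P(x)\big(v_j(t)v_a(x)-v_a(t)v_j(x)\big)\,d\sigma_2(t),
\]
in which the pole at $x=t$ cancels. Since $d_j\ge d_1$ for $j\ne a$, we get
\[
QA=(1+x^2)^{d_1/2}\tilde p_1+\tilde p_2w_a,\qquad\tilde p_1\in\calP_{n_1+k},\quad\tilde p_2=PB\in\calP_{n+k}.
\]
Thus $QA$ is a form for $\bm m$, and it vanishes at $y_1,\dots,y_k$.

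We claim that the linear map $(p_1,\dots,p_r,u)\mapsto(\tilde p_1+u,\tilde p_2)$, where $u\in\calP_k$, is injective. Suppose the image is zero. Then $B=0$.

In (A), the residues of $B$ give $\sum_{j\ge3}g_jY_{3j}=0$ at $y_1,\dots,y_k$. Up to a positive factor, this sum is a form for $(n_3,\dots,n_r)\in\calG_{r-2}$. Section~\ref{s:pos}, applied with Lebesgue measure on a small neighborhood of $\Delta_3$, gives $p_3=\dots=p_r=0$. Hence $p_2=0$ as well. In (B), evaluating $B$ at the zero $-\frac12$ of $v_3$ shows that the constant $p_2$ is zero, and then $p_3=0$.

In both situations we are left with $p_1Q+u=0$. Since $\deg u<\deg Q$, this gives $p_1=u=0$ and proves the claim.

The map is therefore an isomorphism of $(N+k)$-dimensional spaces, and it depends continuously on $s$. Evaluate the forms $QA$ and $(1+x^2)^{d_1/2}u$ at $y_1,\dots,y_{N+k}$. The resulting matrix is block triangular, so
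\[
\widetilde U(\rho_s;\bm y)=c(s)\,U_{(y_{k+1},\dots,y_{N+k})}(f_1,\dots,f_N)
\]
with $c(s)$ continuous and nonzero. By Step 1, $\bm n$ is unstable. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Signed systems and generic systems}

Without the sign condition, the monotonicity assumption of~\cite{K} cannot be weakened at all.

\begin{theorem}\label{thm:signed}
An index is $\phi$-normal for every signed Nikishin system on $\bbT$ if and only if its nonzero components have the same parity and $n_1\ge\dots\ge n_r$.
\end{theorem}
\begin{proof}
For such an index, only the case $n_1=n$ occurs in the induction of Section~\ref{s:pos}. That case does not use the signs of the brackets.

Conversely, the parity condition is necessary by Theorem~\ref{thm:main}. Suppose that it holds and that $\bm n$ is not non-increasing. Drop the requirement $Y_{lj}\ne0$ from the definition of a configuration, so that Lemma~\ref{lem:unstable} produces a signed system. We show by induction on $r$ that $\bm n$ is unstable in this weaker sense.

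If $n_1=n$, then $(n_2,\dots,n_r)$ is not non-increasing, and we use Lemma~\ref{lem:atoms} as at the start of Section~\ref{ss:same}. If $n_1<n$, take $\sigma_2=\delta_1$ in the alternating convention. Then $f_1=w_a$ has opposite signs at $\frac12$ and at $2$. By Lemma~\ref{lem:add}, after adding atoms and nodes, the full determinant changes sign as the first node moves from $\frac12$ to $2$.
\end{proof}

For $r=2$ this shows that the hypothesis $F_{\sigma_2}\ne0$ on $\Gamma_1$ cannot be omitted when $n_1<n_2$, as was expected in~\cite{K}.

Finally, although every index outside $\calG_r$ can fail, a typical system has no failing index.

\begin{proposition}\label{prop:generic}
Fix the arcs and the measures $\sigma_2,\dots,\sigma_r$ of a Nikishin system in which consecutive arcs are disjoint. Suppose that no $w_j$ vanishes on $\Gamma_1$. Then the probability measures $\sigma_1$ on $\Gamma_1$ for which every index is $\phi$-normal form a dense $G_\delta$ set in the weak topology.
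\end{proposition}
\begin{proof}
Fix $\bm n$. If a form vanishes identically, analytic continuation around $x=i$ shows that its major and minor parts vanish separately. So $f_1,\dots,f_N$ are linearly independent by Lemma~\ref{lem:indep}. Hence $H_{\bm n}\ne0$ for some probability measure $\nu$ on $\Gamma_1$ with $N$ atoms.

For any $\sigma_1$, the value of $H_{\bm n}$ at $(1-s)\sigma_1+s\nu$ is then a nonzero polynomial in $s$. So the open set $\{H_{\bm n}\ne0\}$ is dense, and Baire's theorem applies. Normality of all indices $(n_1,0,\dots,0)$ forces $\sigma_1$ to have infinite support.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} K.~Driver and H.~Stahl, \emph{Normality in Nikishin systems}, Indag. Math. (N.S.) \textbf{5} (1994), 161--187.
\bibitem{FL} U.~Fidalgo Prieto and G.~L\'opez Lagomasino, \emph{Nikishin systems are perfect}, Constr. Approx. \textbf{34} (2011), 297--356.
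\bibitem{FL2} U.~Fidalgo Prieto and G.~L\'opez Lagomasino, \emph{Nikishin systems are perfect. The case of unbounded and touching supports}, J. Approx. Theory \textbf{163} (2011), 779--811.
\bibitem{K} R.~Kozhan, \emph{Nikishin systems on the unit circle}, arXiv:2410.20813.
\bibitem{KV} R.~Kozhan and M.~Vaktn\"as, \emph{Angelesco and AT systems on the unit circle}, Int. Math. Res. Not. (2026), arXiv:2410.12094.
\bibitem{KV2} R.~Kozhan and M.~Vaktn\"as, \emph{Szeg\H{o} mapping and Hermite--Pad\'e polynomials for multiple orthogonality on the unit circle}, arXiv:2601.04783.
\bibitem{KV3} R.~Kozhan and M.~Vaktn\"as, \emph{Zeros of Laurent multiple orthogonal polynomials on the unit circle}, arXiv:2603.21468.
\bibitem{MVA} J.~M\'inguez Ceniceros and W.~Van Assche, \emph{Multiple orthogonal polynomials on the unit circle}, Constr. Approx. \textbf{28} (2008), 173--197.
\bibitem{Nik} E.~M.~Nikishin, \emph{On simultaneous Pad\'e approximants}, Mat. Sb. \textbf{113(155)} (1980), 499--519.
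\bibitem{Simon} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, Amer. Math. Soc., Providence, RI, 2005.
\end{thebibliography}

\end{document}
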